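\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem*{question}{Question}
\newtheorem*{introA}{Theorem \ref{main}}
\newtheorem*{introB}{Theorem \ref{smooth}}
\newtheorem*{introC}{Corollary \ref{numerical}}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\bV}{\mathbb V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
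\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}

\title[Lagrangian covering families on hyperk\"ahler manifolds]{Lagrangian covering families on hyperk\"ahler manifolds\\ --- \\ Beauville's question beyond tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Lagrangian torus in a compact hyperk\"ahler manifold $X$ is known to be a fibre of a Lagrangian fibration. We weaken the hypothesis that the subvariety is a torus. If the deformations of a Lagrangian submanifold $L$ cover $X$, then $L$ is a fibre as soon as it carries one non-zero vector field, or a neighbourhood of $L$ carries one non-constant holomorphic function. In particular, if $K_L$ is nef, then $L$ is either a fibre or of general type. The criterion in terms of functions holds for complete covering families of Lagrangian subvarieties with arbitrary singularities.
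\end{abstract}

\maketitle

\section*{Introduction}

Hyperk\"ahler manifolds are one of the three kinds of factors in the Beauville--Bogomolov decomposition, and Lagrangian fibrations are a principal tool for studying them. One would therefore like to recognise such a fibration from a single subvariety.

Let $(X,\sigma)$ be a hyperk\"ahler manifold of dimension $2n$. Beauville \cite[Sect.~1.6]{Bea11} asked whether every Lagrangian torus in $X$ is a fibre of a Lagrangian fibration. The answer is positive. Greb, Lehn and Rollenske \cite{GLR} proved this for non-projective $X$ and gave a criterion for an almost holomorphic fibration to exist in the projective case. Hwang and Weiss \cite{HW} verified the criterion (see \cite{Ame} for fourfolds), and Matsushita \cite{Mat} showed that the fibration can be made holomorphic. Recently H\"oring, Lazi\'c and Lehn \cite{HLL} extended the result to certain normal crossing Lagrangian subvarieties with torsion canonical sheaf, by smoothing them to tori. The SYZ conjecture, proved in the preprints \cite{EM,OA}, produces a fibration from a nef isotropic line bundle, but does not say which subvarieties give rise to such a bundle. We will not use it.

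The subvarieties in these results have numerically trivial canonical class from the outset. On a K3 surface less is needed: a moving irreducible curve is a fibre as soon as there is a non-constant holomorphic function near it. This suggests the following.

\begin{question}
Let $L\subset X$ be a Lagrangian subvariety whose deformations cover $X$. How much of the structure of a fibre must $L$ have in order to be one?
\end{question}

Near a Lagrangian torus there are $n$ independent holomorphic functions. Our main result says that one function suffices, without any assumption on the singularities or the Kodaira dimension of $L$. We call a covering family of Lagrangian subvarieties \emph{complete} if its dimension equals the irregularity of a resolution of the general member. The deformations of a Lagrangian submanifold always satisfy this equality.

\begin{introA}
Let $X$ be a hyperk\"ahler manifold with a complete Lagrangian covering family. Assume that some member has a connected neighbourhood in $X$ that carries a non-constant holomorphic function. Then the general member is a smooth torus, and the members are the fibres of a holomorphic Lagrangian fibration on $X$.
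\end{introA}

The deformations of a Lagrangian submanifold cover $X$ exactly when it has maximal Albanese dimension. For submanifolds we obtain intrinsic criteria, and this condition is needed only on an \'etale cover.

\begin{introB}
Let $L\subset X$ be a Lagrangian submanifold with a finite \'etale cover $\widetilde L$ of maximal Albanese dimension. Then the following are equivalent.
\begin{enumerate}
\item $L$ is a fibre of a Lagrangian fibration on $X$.
\item $\widetilde L$ is a complex torus.
\item $K_L$ is nef and not big.
\item $\widetilde L$ carries a non-zero holomorphic vector field.
\item Some connected neighbourhood of $L$ carries a non-constant holomorphic function.
\end{enumerate}
\end{introB}

Beauville's question is the implication (ii)$\Rightarrow$(i) for $\widetilde L=L$. The theorem shows that the Kodaira dimensions $1,\dots,n-1$ do not occur for minimal Lagrangian submanifolds whose deformations cover $X$. It also gives a numerical criterion, in which an isomorphism with a torus is weakened to a finite map.

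\begin{introC}
Let $L\subset X$ be a Lagrangian submanifold, some finite \'etale cover of which admits a finite map to a complex torus. Then $L\cdot L\geq0$, with equality if and only if $L$ is a fibre of a Lagrangian fibration.
\end{introC}

Example~\ref{examples} shows that neither nefness nor the covering hypothesis can be dropped from Theorem~\ref{smooth}. Two questions that we could not settle are stated in Remark~\ref{open}.

The non-projective case of Theorem~\ref{main} follows from the argument of \cite{GLR}. In the projective case we study, as Hwang and Weiss do for tori, the group that permutes the sheets of the family over a general point of $X$. It is generated by inertia elements along divisors. The main step, Proposition~\ref{inertia}, compares two sheets related by an inertia element: the pairs of members that meet along these two sheets specialise to the diagonal of the parameter space. Such intersections are therefore visible in any neighbourhood of a member, where they are constrained by the given function. This yields a non-zero holomorphic two-form on $X$ of rank at most $2\dim\Aut(L)$, where $L$ is a general member. Since the form is a multiple of $\sigma$, the member $L$ is a torus. For tori this is also a proof of the theorem of Hwang and Weiss without deformations of $X$ and without subnormal subgroups, of the kind sought by Amerik and Campana \cite{AC}.

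\section{Preliminaries on Lagrangian families}

\subsection{Lagrangian fibrations}
A \emph{hyperk\"ahler manifold} is a simply connected compact K\"ahler manifold $X$ with $H^0(X,\Omega^2_X)=\CC\sigma$ for a symplectic form $\sigma$. We write $\dim X=2n$. Submanifolds of $X$ and their covers are compact and connected. A \emph{Lagrangian fibration} is a holomorphic map from $X$ onto a normal space whose fibres are connected and Lagrangian of pure dimension $n$. Such a map is open, and its general fibre is a torus. Fibres are always understood set-theoretically.

\begin{theo}[\cite{GLR,HW,Mat}]\label{tori}
A Lagrangian submanifold of a hyperk\"ahler manifold that is biholomorphic to a complex torus is a fibre of a Lagrangian fibration.
\end{theo}

Recall also that a resolution $L'$ of an irreducible Lagrangian subvariety is Moishezon. Indeed, the image of $H^2(X,\RR)$ in $H^2(L',\RR)$ is a rational subspace of type $(1,1)$ that contains a big class. In particular, Lagrangian submanifolds are projective.

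\subsection{Complete covering families}
A \emph{Lagrangian covering family} is an irreducible compact analytic subset $\overline B$ of the Douady space of $X$ whose members $L_b$ cover $X$, the general one being reduced, irreducible and Lagrangian. Over a smooth dense Zariski-open subset $B\subset\overline B$, which we shrink freely, we choose a simultaneous resolution
\[
B\xleftarrow{\ \pi\ }\cL\xrightarrow{\ \mu\ }X .
\]
Thus $\pi$ is smooth and proper, and $\cL_b\to L_b$ is a resolution of singularities. As $\mu^*\sigma$ vanishes on $\cL_b$, there is a linear map
\[
\rho\colon T_bB\to H^0(\cL_b,\Omega^1_{\cL_b}),\qquad \rho(v)(w)=\mu^*\sigma(w,\tilde v),
\]
where $\tilde v$ is any lift of $v$. It is injective because the normal sheaf of $L_b$ is torsion free.

\begin{defin}
The family is \emph{complete} if $\rho$ is bijective for general $b$.
\end{defin}

This condition also appears in \cite{Bai}.

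\begin{rem}\label{limits}
Suppose that a Lagrangian fibration contracts the general member of a covering family. Then this member is a smooth fibre. The fibration is open and proper, so a limit of fibres is a fibre. Hence every member is a fibre.
\end{rem}

Let $\nu\colon L\to X$ be a Lagrangian immersion of a compact manifold. Its small deformations $\nu_t\colon L_t\to X$ are Lagrangian, and they are parametrised by a ball $D$ with tangent space $H^0(L,\Omega^1_L)$; see \cite{Voi,Ran}.

\begin{lem}\label{complete}
If $L$ has maximal Albanese dimension, then the images $\nu_t(L_t)$, for general $t\in D$, form an open subset of a complete Lagrangian covering family.
\end{lem}

\begin{proof}
The images fill an open subset of $X$, since $\Omega^1_L$ is generically generated by global sections. Over a dense Zariski-open subset of $D$ they form a flat family, whose classifying map to the Douady space is an immersion. The Zariski closure $\overline B$ of its image is compact \cite{Fuj} and is a Lagrangian covering family. Write $q(\cdot)$ for the irregularity. Since $L_t$ dominates $\nu_t(L_t)$, we have $q(L)\leq\dim B\leq q(\cL_b)\leq q(L_t)=q(L)$.
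\end{proof}

\subsection{The relative Albanese variety}\label{albanese}
Assume that $X$ is projective and that the family is complete. Let $A\to B$ be the relative Albanese variety and $a\colon\cL_b\to A_b$ the Albanese map, which is defined up to translation. Using $\rho$ we identify $\Lie A_b$ with $T_b^*B$. Omitting pull-backs from the notation, we then have
\begin{equation}\label{basic}
\iota_w\sigma=da(w)\qquad\text{for all }w\in T_p\cL_b
\end{equation}
as covectors on $\cL$. At a general point $\mu$ is a submersion that immerses $\cL_b$, so $da$ is injective there. Thus $a$ is generically finite onto its image; compare \cite{Mbo}.

A flat local section $\gamma$ of $H_1(\cL_b,\RR)$ defines a holomorphic one-form $v\mapsto\int_\gamma\rho(v)$ on $B$, which we also denote by $\gamma$. The map $\gamma\mapsto\gamma(b)$ is the usual real isomorphism $H_1(\cL_b,\RR)\to\Lie A_b$.

We call a form on a smooth variety \emph{regular} if it extends holomorphically to a smooth compactification. Regular forms are closed and are preserved by pull-back. A form is regular if its pull-back under a dominant map is, as one sees by taking the trace from a multisection. The next lemma is well known, see \cite{DM,Bai}.

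\begin{lem}
The forms $\gamma$ are closed. If $\lambda$ is the Liouville form on $T^*B$, then $d\lambda$ descends to a regular two-form $\sigma_A$ on $A$.
\end{lem}

\begin{proof}
A family of paths in the fibres of $\pi$ defines, by integration, a map from its parameter space to $T^*B$. The pull-back of $\lambda$ is the integral of $\sigma$ along the paths. By Stokes' formula, the pull-back of $d\lambda$ is the difference of the pull-backs of $\sigma$ under the two endpoint maps. For loops this shows that $\gamma$ is closed, so $d\lambda$ descends to $A$. It also shows that the map $(p_i,p_i')_{i\leq m}\mapsto\sum(a(p_i)-a(p_i'))$, from a fibre power of $\cL$ to $A$, pulls $\sigma_A$ back to a signed sum of pull-backs of $\sigma$. This map is dominant for large $m$.
\end{proof}

\section{The non-projective case}

Here we follow Greb, Lehn and Rollenske. The next statement collects results of Campana, Oguiso and Peternell \cite{COP} and \cite[Prop.~4.5]{GLR}, in the form used in \cite[Sect.~4.2]{GLR}.

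\begin{theo}\label{cop}
For a non-projective hyperk\"ahler manifold $X$ one of the following holds.
\begin{enumerate}
\item There is a Lagrangian fibration on $X$ that contracts every curve.
\item The algebraic dimension of $X$ is smaller than $n$, and the very general fibre of the algebraic reduction is not covered by a compact family of positive-dimensional subvarieties whose general member is irreducible and Moishezon.
\end{enumerate}
\end{theo}

\begin{cor}\label{nonproj}
On a non-projective hyperk\"ahler manifold, the members of any Lagrangian covering family are the fibres of a Lagrangian fibration.
\end{cor}

\begin{proof}
The general member is Moishezon of dimension $n$. In case (ii) the algebraic reduction would have positive-dimensional fibres on it. The components of these fibres would form a family of the excluded kind. Hence we are in case (i). Two general points of a general member are joined by a curve, so Remark~\ref{limits} applies.
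\end{proof}

\section{Intersections of members}

In this section and the next, $X$ is projective, $h$ is an ample divisor class on $X$, and we fix a complete Lagrangian covering family.

\subsection{Two-forms attached to subtori}
Let $V_b\subset A_b$ be the identity component of the stabiliser of $a(\cL_b)$. We may assume that the $V_b$ form an abelian scheme $V$. By a \emph{subtorus} we mean an abelian subscheme $S\subset V$ defined over a finite \'etale cover of $B$. We suppress this cover from the notation and write $\bS\subset\bV$ for the local systems $H_1(S_b,\RR)\subset H_1(V_b,\RR)$. The closed forms $\gamma\in\bS$ define a foliation of $B$ with conormal bundle $\Lie S$. Its local leaf through $b$ is denoted by $\Lambda_S(b)$.

At a general point $p\in\cL_b$ we have $\Lie V_b\subset da(T_p\cL_b)$. By \eqref{basic}, each $\gamma\in\bV$ therefore vanishes on the fibres of $\mu$ near $p$. Being closed, it descends to a closed one-form on $X$ near $\mu(p)$. Its Hamiltonian vector field $\xi_\gamma$, defined by $\iota_{\xi_\gamma}\sigma=\gamma$, is tangent to the members and satisfies $da(\xi_\gamma)=\gamma(b)$.

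\begin{lem}\label{forms}
There is a rational polarisation $E$ on $V$, and for each subtorus $S$ there are a projector $\Pi_S\in\operatorname{Hom}(A,S)\otimes\QQ$ onto $S$ and a regular two-form $\sigma_S$ on $\cL$, with the following properties.
\begin{enumerate}
\item Locally $\sigma_S=\sum dt_i\wedge\gamma_i$, where the $\gamma_i$ form a basis of $\bS$ and the $t_i$ are real functions. In particular, $\sigma_S$ has rank at most $2\dim S_b$.
\item $\iota_w\sigma_S=\Pi_S\,da(w)$ for all $w\in T_p\cL_b$.
\item On $\bV$, the map $\Pi_S$ is the $E$-orthogonal projection onto $\bS$.
\end{enumerate}
\end{lem}

\begin{proof}
For general $p\in\cL_b$, let $Z^S_p$ be the component through $p$ of the fibre of $\cL_b\to A_b/S_b$. The map $a_p=a-a(p)\colon Z^S_p\to S_b$ is surjective and generically finite. Put
\[
\Theta^S_p=\frac1{\deg a_p}(a_p)_*\bigl(\mu^*h|_{Z^S_p}\bigr)\in\Pic(S_b)\otimes\QQ .
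\]
This class is big, hence ample, and its numerical class $E_S$ does not depend on the general point $p$. There is thus a unique $\phi_S(p)\in S_b\otimes\QQ$ such that $\Theta_p^S$ becomes symmetric when $a_p$ is replaced by $a_p+\phi_S(p)$. It is obtained from $\Theta^S_p-(-1)^*\Theta^S_p$ by inverting the polarisation, so a multiple $N\phi_S$ is given by a rational map $\cL\dashrightarrow S$ over $B$. We define
\[
\sigma_S=\tfrac1N(N\phi_S)^*\sigma_A,\qquad E=E_V .
\]
Writing $\phi_S=\sum t_i\gamma_i$ locally, we get (i). On each $\cL_b$ the map $N\phi_S$ factors through $a$, so $\phi_S(p')-\phi_S(p)=\Pi_S(a(p')-a(p))$ for some $\Pi_S\in\operatorname{Hom}(A,S)\otimes\QQ$. This gives (ii). Taking $p'\in Z_p^S$, we see that $\Pi_S$ is the identity on $S$.

For (iii), note that the preimage of $S_b$ in $Z_p^V$ is a general fibre of the map to $V_b/S_b$. It is a disjoint union of manifolds $Z^S_{p_j}$ with $a(p_j)=a(p)$. By base change, $\Theta_p^V|_{S_b}$ is a weighted average of the classes $\Theta^S_{p_j}$. These are determined by $E_S$ and by $\phi_S(p_j)=\phi_S(p)$. Hence $\Theta_p^V|_{S_b}=\Theta_p^S$, and in particular $E|_S=E_S$. Now let $p'\in Z_p^V$ be such that $a(p')-a(p)$ lies in the $E$-orthogonal complement of $S_b$. Then $\Theta_{p'}^V$ is a translate of $\Theta_p^V$ with the same restriction to $S_b$. So $\phi_S(p')=\phi_S(p)$, and $\Pi_S$ vanishes on this complement.
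\end{proof}

From now on $E$, $\Pi_S$ and $\sigma_S$ denote the objects constructed in this proof.

\subsection{Two members through a point}
For families of tori, the first two parts of the next lemma are a form of the pairwise integrability found in \cite{HW} and \cite{AC}.

\begin{lem}\label{pairs}
Let $W$ be an irreducible component of $\cL\times_X\cL$ that dominates $X$, and let $I\subset\overline B\times\overline B$ be the closure of its image. Let $(p,p')\in W$ be general, with images $(b,b')\in I$ and $x\in X$. Then there are subtori $S,S'$ of the same relative dimension $z$ and an abelian subvariety $\Sigma\subset S_b\times S'_{b'}$ that projects isogenously onto both factors. The subspace $H_1(\Sigma,\RR)$ is flat on $W$ near $(p,p')$, and it is the graph of an isomorphism $\bS\to\bS'$, $\gamma\mapsto\gamma'$, with the following properties.
\begin{enumerate}
\item $T_xL_b\cap T_xL_{b'}=\{\xi_\gamma(x)\mid\gamma\in\bS\}$, and $\gamma=\gamma'$ as forms on $X$ near $x$.
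\item $I$ has codimension $z$, with conormal space $\{(\gamma(b),-\gamma'(b'))\mid\gamma\in\bS\}$ at $(b,b')$. In particular, $\Lambda_S(b)\times\{b'\}\subset I$.
\item The isomorphism preserves $E$. If it maps a subtorus $T\subset S$ to $T'\subset S'$, then $\pr_1^*\sigma_T=\pr_2^*\sigma_{T'}$ on $W$ near $(p,p')$. Hence both forms descend to the same form on $X$ near $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be the component of $\cL_b\times_X\cL_{b'}$ through $(p,p')$, and let $z=\dim Z$. The map $W\to I$ is a submersion at $(p,p')$, so $Z$ is smooth there with tangent space $T_xL_b\cap T_xL_{b'}$. A covector at $x$ that vanishes on both members has the form $\iota_w\sigma$ with $w$ in this intersection. By \eqref{basic}, the conormal space of $I$ at $(b,b')$ is therefore
\[
\{(da(w),-da'(w))\mid w\in T_{(p,p')}Z\},
\]
where $a'$ is the Albanese map of $\cL_{b'}$. The conormal space does not change when $(p,p')$ moves in $Z$. So the image of $Z$ in $A_b\times A_{b'}$ has constant tangent space, and it is a translate of an abelian subvariety $\Sigma$ of dimension $z$. As $da$ and $da'$ are injective, $\Sigma$ maps isogenously onto its two projections.

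The subspace $H_1(\Sigma,\RR)$ is rational and varies continuously with $(p,p')$, so it is flat. Since $p$ fills an open subset of $\cL$, the first projection $S_b$ stabilises $a(\cL_b)$. Its homology is a sub-Hodge structure on an open subset of $B$, hence on the universal cover of $B$. It has finitely many monodromy conjugates, because a polarised abelian variety has finitely many abelian subvarieties of given degree. Thus $S$ is a subtorus, and so is $S'$. This proves (i) and (ii).

For (iii), let $\Sigma_T\subset\Sigma$ be the abelian subvariety over $T_b$, and let $Z_T$ be the component through $(p,p')$ of the fibre of $Z\to\Sigma/\Sigma_T$. It maps generically finitely onto each of $Z_p^T$, $Z_{p'}^{T'}$ and $\Sigma_T$. Push the pull-back of $h$ forward from $Z_T$ to $\Sigma_T$ and divide by the degree. For an isogeny $\psi$, the map $\psi_*/\deg\psi$ is inverse to $\psi^*$ on $\Pic\otimes\QQ$. The resulting class is therefore the pull-back of both $\Theta_p^T$ and $\Theta_{p'}^{T'}$. Hence $E_T$ corresponds to $E_{T'}$, and $(\phi_T(p),\phi_{T'}(p'))\in\Sigma_T\otimes\QQ$. So in Lemma~\ref{forms}(i) we have $dt_i=dt_i'$ and $\gamma_i=\gamma_i'$ on $W$. The last assertion follows because $W$ is locally the product of $X$ with two fibres of $\mu$.
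\end{proof}

\subsection{The Galois cover defined by the sheets}\label{galois}
Let $X'$ be the normalisation of $X$ in the algebraic closure of $\CC(X)$ in $\CC(\cL)$. Let $Y\to X'\to X$ be the Galois closure, with group $G$. We work on a sufficiently small $G$-invariant Zariski-open subset $Y^\circ\subset Y$ that is \'etale over $X$. For $y\in Y^\circ$, let $F_y$ be the fibre of $\cL\to X'$ over the image of $y$. It is irreducible. For $s\in G$, the closure of $\bigcup_yF_y\times F_{sy}$ is a component $W_s$ as in Lemma~\ref{pairs}. We write $I_s\subset\overline B\times\overline B$ for the closure of its image.

The space of germs of closed one-forms defined by $\bV$ at a general point $p\in F_y$ is locally constant in $p$, hence independent of $p$. By Lemma~\ref{pairs}(iii) for $W_1$, the same holds for $E$. We may thus regard $\bV$ as a polarised local system of closed one-forms on $Y^\circ$. The corresponding object for the fibres $F_{sy}$ is $s^*\bV$.

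Fix $s$, and let $S$ and $z$ be given by Lemma~\ref{pairs} for $W_s$. That lemma shows that
\[
\bS=\bV\cap s^*\bV,
\]
that the two polarisations agree on $\bS$, and that $\sigma_S$ and $\sigma_{S'}$ descend to one regular two-form $\tau$ on $Y^\circ$. In particular, $\tau$ is holomorphic on the smooth locus of $Y$. By Lemma~\ref{forms},
\begin{equation}\label{tau}
\iota_{\xi_\gamma}\tau=\Pi\gamma\qquad\text{for $\gamma\in\bV$ and for $\gamma\in s^*\bV$},
\end{equation}
where in both cases $\Pi$ is the orthogonal projection onto $\bS$.

We define three algebraic distributions on $Y^\circ$. Let $\cT$ be spanned by the $\xi_\gamma$ with $\gamma\in\bS$. Let $\cP=\cT^\perp$ be the foliation of codimension $z$ defined by the forms in $\bS$. It is the sum of the tangent spaces of the two members in Lemma~\ref{pairs}. Finally, let $\cQ$ be the orthogonal complement of $\cP$ with respect to $\sigma-\tau$.

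\begin{lem}\label{split}
Near a general point $y$ there are coordinates $(c,u,\theta)\in\CC^z\times\CC^{2n-2z}\times\CC^z$ with the following properties.
\begin{enumerate}
\item $\cP=\ker dc$ and $\cQ=\ker du$.
\item $\sigma-\tau=\beta+\omega$, where $\beta$ is pulled back via $c$ and $\omega$ is the pull-back via $u$ of a symplectic form.
\item The germ of the member given by a general point of $F_y$ has the form $\{c=c(y),\ u\in\ell\}$ for a submanifold $\ell$. Its small translates in $c$ are the germs of members given by nearby points of $\cL$. The same holds for $F_{sy}$.
\end{enumerate}
\end{lem}

\begin{proof}
The form $\sigma'=\sigma-\tau$ agrees with $\sigma$ on $\cP$ and contains $\cT$ in its kernel. Hence $\cQ$ has rank $2z$, and $\cQ\cap\cP=\cT$.

Let $p\in F_y$ be general, and let $L$ be the corresponding germ of a member. The closed forms $\gamma\in H_1(\cL_b,\RR)$ with $\Pi_S\gamma=0$ define a foliation of rank $n+z$ on $\cL$ near $p$. A tangent vector to a leaf that is killed by $d\mu$ is also killed by $\bS$. It is then tangent to $\cL_b$, so it is zero. The leaf through $p$ therefore gives a germ $N\supset L$ of a submanifold of dimension $n+z$ at $y$, swept out by members.

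By \eqref{basic} and Lemma~\ref{forms}(ii) we have $\iota_w\sigma'=(1-\Pi_S)da(w)$ for $w$ tangent to a member. Thus $TN$ is $\sigma'$-orthogonal to the members in $N$. For dimension reasons it is their full $\sigma'$-orthogonal complement, and so it contains $\cQ$. Construct $N'\supset L'$ in the same way from $F_{sy}$. Since $TL+TL'=\cP$, we have $TN\cap TN'=\cQ$ along $N\cap N'$. So the intersection is transversal and is an integral manifold of $\cQ$ through $y$. Hence $\cQ$ is integrable, which gives (i). As $N$ is a union of leaves of $\cQ$, and its members lie in leaves of $\cP$, we get (iii).

Finally, $\sigma'$ is a closed form in the variables $c$ and $u$ without mixed terms. This gives (ii).
\end{proof}

\section{Inertia along the branch divisor}

The following statement is the core of the proof.

\begin{prop}\label{inertia}
If $s\in G$ fixes a prime divisor $R\subset Y$ pointwise, then $I_s$ contains the diagonal of $\overline B\times\overline B$.
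\end{prop}

Its proof occupies this section. We keep the notation of Section~\ref{galois}. Choose a general point $y_0\in R$ and a small $s$-invariant neighbourhood $U$ of it. Then $U$ and $R\cap U$ are smooth, $U\setminus R\subset Y^\circ$, and the algebraic distributions considered below extend to subbundles of $T_U$. Since $R\to X$ is an immersion at $y_0$,
\begin{equation}\label{rank}
\sigma\text{ has rank }2n-2\text{ on }H:=T_{y_0}R.
\end{equation}
We will use that restricting a two-form to a subspace of codimension $k$ lowers its rank by at most $2k$. There are two cases.

\subsection{The foliation $\cP$ is tangent to $R$}
Here $\cP_{y_0}$ has codimension $z-1$ in $H$. By \eqref{rank}, the rank of $\sigma$ on $\cP_{y_0}$ is at least $2n-2z$, so its kernel there has dimension at most $z$. By continuity this kernel contains $\cP_{y_0}\cap\cQ_{y_0}$. Hence $\cP$ and $\cQ$ are transversal at $y_0$. We obtain coordinates $(c,u,\theta)$ near $y_0$ with $\cP=\ker dc$, $\cQ=\ker du$ and $R=\{c_1=0\}$.

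For $r\geq1$ consider the $r$-jets at $y$ of the members given by $p\in F_y$, with $y$ and $p$ general. Let $J_r$ be their closure in the bundle of $r$-jets of $n$-dimensional submanifolds of the smooth locus of $Y$. Define $J_r'$ in the same way using $F_{sy}$, so that $J'_r=s^{-1}(J_r)$. By Lemma~\ref{split}(iii), both varieties are invariant under translations in $c$ near $y_0$, and both consist of jets contained in level sets of $c$. Their jets at points of $R$ are therefore contained in $R$, and so are fixed by $s$. Thus $J_r=J_r'$ over $R$. By translation invariance they agree near $y_0$, hence everywhere.

Now let $y$ and $p\in F_y$ be very general, and put $b=\pi(p)$. We have shown that for each $r$ the jet of $L_b$ at $y$ lies in $J'_r$. So the closed set of those $b'\in\overline{\pi(F_{sy})}$ for which the subscheme $L_{b'}$ contains the $r$-th infinitesimal neighbourhood of $\mu(p)$ in $L_b$ is non-empty. These sets are compact and decrease with $r$, so they have a common point $b'$. Then $L_b\subset L_{b'}$. The Hilbert polynomials agree, so $b'=b$. Hence $(b,b)\in I_s$, as required.

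\subsection{The foliation $\cP$ is transversal to $R$}
Let $\cP$ be defined on $U$ by a submersion $c$. Its restriction to $R$ is still a submersion. The forms in $\bS$ and the form $\beta$ are locally pulled back via $c$. They are therefore single-valued on $U\setminus R$ and extend holomorphically to $U$, and so does $\omega=\sigma-\tau-\beta$. Moreover,
\begin{equation}\label{inj}
\text{the restriction map }\bS\to H^*\text{ is injective.}
\end{equation}

\begin{claim}
We have $s^*\gamma=\gamma$ for all $\gamma\in\bS$.
\end{claim}

Let us first deduce the proposition. The claim implies $c\circ s=c$. So a general point $y$ near $y_0$ and its image $sy$ lie on the same connected leaf $P$ of $\cP$ in $U\setminus R$. By Lemma~\ref{pairs}(ii) and irreducibility of the fibres, we have $\pi(F_{y_1})\times\pi(F_{sy})\subset I_s$ for all $y_1\in P$ close to $y$. This is a closed analytic condition on $y_1$, so it holds for $y_1=sy$. Hence $I_s$ contains the diagonal.

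\begin{proof}[Proof of the Claim]
For $\gamma\in\bS$ put
\[
\gamma_1=(s^{-1})^*\gamma\in\bV,\qquad\gamma_2=s^*\gamma\in s^*\bV .
\]
The forms $\gamma,\gamma_1,\gamma_2$ have the same restriction to $R$. Let $\bS_1=(s^{-1})^*\bS$ and $\widetilde\bS=\bS+\bS_1\subset\bV$. Suppose that the fixed space $\bS^s$ is smaller than $\bS$. Then $\widetilde\bS\neq\bS$, by \eqref{inj}.

\smallskip
\emph{Step 1: limit metrics.} For $y\in U\setminus R$, evaluation at $y$ gives $\widetilde\bS$ a complex structure $j_y$ polarised by $E$. On $\bS$ and on $\bS_1$ evaluation stays injective along $R$, so $j_y$ extends continuously to $y_0$ on these spaces, and hence on their sum. The limit of the associated Euclidean metrics is semidefinite and non-degenerate, so it is again a Euclidean metric. Orthogonal projections onto $\bS$ and $\bS_1$ are the same for this metric as for $E$.

In the same way we get a metric on $s^*\widetilde\bS\subset s^*\bV$. The two metrics agree on $\bS$, and $s^*$ is an isometry between them because $sy_0=y_0$. Thus
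\begin{equation}\label{norms}
|\gamma_1|=|\gamma|=|\gamma_2|\qquad\text{for }\gamma\in\bS .
\end{equation}

\emph{Step 2: $\cQ$ is transversal to $R$.} Put $H_0=H\cap\cP_{y_0}$, which has codimension $z$ in $H$. On $H_0$ we have $\omega=\sigma$, of rank at least $2n-2z-2$. We will find $\xi\in H_0$ such that $\iota_\xi\omega$ vanishes on $H_0$ but not on $H$. Then $\omega|_H$ has larger rank than $\omega|_{H_0}$, hence has the maximal possible rank $2n-2z$. This implies that $\cQ_{y_0}=\ker\omega$ is transversal to $H$.

Let $\widetilde\cT=\cT+s_*\cT\subset\cP$ be the distribution spanned by the $\xi_\delta$ with $\delta\in\widetilde\bS$. Its rank is at least $z+1$. A non-zero form $\gamma-\gamma_1$ has a primitive that vanishes on $R$, and this primitive is constant along $\widetilde\cT$. So $\widetilde\cT$ is tangent to $R$, and $\widetilde\cT_{y_0}\subset H_0$.

Over $U\setminus R$, write a vector $\xi\in\widetilde\cT_y$ as $\xi=\xi_{\delta}(y)$ with $\delta=\delta(\xi)\in\widetilde\bS$. Let $\tau_1=(s^{-1})^*\tau$, and let $\Pi_1$ be the orthogonal projection onto $\bS_1$. By \eqref{tau},
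\begin{equation}\label{three}
\iota_\xi\sigma=\delta(y),\qquad\iota_\xi\tau=(\Pi\delta)(y),\qquad\iota_\xi\tau_1=(\Pi_1\delta)(y).
\end{equation}
The last two equations show that $\Pi\delta$ and $\Pi_1\delta$ extend continuously across $R$ as functions of $\xi$. Together they determine $\delta$. We thus obtain a real linear map $\delta\colon\widetilde\cT_{y_0}\to\widetilde\bS$ for which \eqref{three} holds at $y_0$. In particular $\iota_\xi\omega=(\delta-\Pi\delta)(y_0)$. This vanishes on $H_0$, as does every form in $\widetilde\bS$.

Suppose that it vanishes on $H$ for every $\xi\in\widetilde\cT_{y_0}$. By \eqref{inj}, $\delta-\Pi\delta=\gamma-\gamma_1$ for some $\gamma\in\bS$. This difference is orthogonal to $\gamma$, so it is zero by \eqref{norms}. Hence $\delta\in\bS$. Since $\tau$ and $\tau_1$ agree on $H$, equations \eqref{three} and \eqref{inj} give $\Pi_1\delta=\delta_1$. Comparing norms, we find $\delta=\delta_1$. Thus $\delta$ maps $\widetilde\cT_{y_0}$, of real dimension at least $2z+2$, to $\bS^s$, of real dimension less than $2z$. Its kernel has real dimension greater than two. But by \eqref{three} it lies in the kernel of $\sigma|_H$, which is a complex line by \eqref{rank}. This contradiction completes Step 2.

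\smallskip
\emph{Step 3: conclusion.} For $i=1,2$ define $\lambda_i\colon\bS\to\bS$ by $\lambda_i\gamma=\Pi\gamma_i$. By \eqref{norms}, $\lambda_i$ has norm at most one and fixed space $\bS^s$. An operator of norm at most one has the same fixed vectors as its adjoint. Therefore the image of $1-\lambda_i$ is the orthogonal complement of $\bS^s$ in $\bS$.

Choose $\eta\neq0$ in this complement. For each $i$, write $\eta=(1-\lambda_i)\gamma$ with $\gamma\in\bS$ and put $\eta^{(i)}=\gamma_i-\Pi\gamma_i$. Then
\[
\eta^{(1)}\in\bV,\qquad\eta^{(2)}\in s^*\bV,\qquad\Pi\eta^{(i)}=0,\qquad\eta^{(i)}|_R=\eta|_R .
\]
By \eqref{tau}, $\eta^{(i)}$ is the contraction of $\sigma-\tau$ with $\xi_{\eta^{(i)}}\in\cP$, so it vanishes on $\cQ$. Both closed forms $\eta^{(i)}$ are thus pulled back from the local leaf space of $\cQ$. By Step 2, $R$ maps submersively to this leaf space. Hence $\eta^{(1)}=\eta^{(2)}$. This form lies in $\bV\cap s^*\bV=\bS$ and is killed by $\Pi$, so it is zero. Then $\eta|_R=0$, which contradicts \eqref{inj}.
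\end{proof}

This completes the proof of Proposition~\ref{inertia}. \qed

\section{From one function to a fibration}

\begin{theo}\label{main}
Let $X$ be a hyperk\"ahler manifold with a complete Lagrangian covering family. Assume that some member has a connected neighbourhood in $X$ that carries a non-constant holomorphic function. Then the general member is a smooth torus, and the members are the fibres of a holomorphic Lagrangian fibration on $X$.
\end{theo}

\begin{proof}
By Corollary~\ref{nonproj} we may assume that $X$ is projective. Let $G_0\subset G$ be the set consisting of the identity and of all elements that fix a prime divisor of $Y$ pointwise. The map $Y/\langle G_0\rangle\to X$ is unramified in codimension one, hence \'etale. As $X$ is simply connected, $G_0$ generates $G$. By Proposition~\ref{inertia}, $I_s$ contains the diagonal for all $s\in G_0$.

\smallskip
\emph{Step 1: the relations $I_s$ near the diagonal.} Since $W_s$ is irreducible, the subtori $S$ that Lemma~\ref{pairs} attaches to its general points are monodromy conjugates of each other. Let $\mathcal S_s$ be this finite conjugacy class. Choose a connected finite \'etale Galois cover $B_1\to B$ over which all these subtori are defined, for all $s\in G_0$.

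Take a component of the preimage of $I_s$ in $B_1\times B_1$ that contains the diagonal. By Lemma~\ref{pairs}(ii), for some $S\in\mathcal S_s$ the foliation $\Lambda_S$ of the first factor is tangent to this component at general points. The component is therefore a union of leaves. In particular, it contains the germ along the diagonal
\[
\Gamma_S=\{(b,b')\mid b\in\Lambda_S(b')\}.
\]
Applying the Galois group, we see that $I_s$ contains the image of $\Gamma_S$ for every $S\in\mathcal S_s$. Note that $\dim\Gamma_S=\dim I_s$.

\smallskip
\emph{Step 2: a non-zero subtorus.} The group $\Aut^0(L_b)$ acts on $A_b$ by translations that preserve $a(\cL_b)$. The kernel of this action is finite, because $a$ is generically finite. Hence $\Aut^0(L_b)$ is an abelian variety isogenous to its image $C_b\subset V_b$. After shrinking $B$, the $C_b$ form a subtorus $C$. Let $T$ be the identity component of
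\[
C\cap\bigcap_{s\in G_0}\ \bigcap_{S\in\mathcal S_s}S .
\]
This is a subtorus defined over $B$ itself. We claim that $T\neq0$.

Let $f$ be the given function. The members contained in its domain form a non-empty open subset of $B$, over which $f\circ\mu=\varphi\circ\pi$ for a holomorphic function $\varphi$. Since $\mu$ is dominant, we can choose $b$ with $d\varphi(b)\neq0$. The Hamiltonian vector field of $f$ is tangent to the Lagrangian subvariety $L_b$, so its flow acts on $L_b$. By \eqref{basic} this gives $d\varphi(b)\in\Lie C_b$.

Two members that form a pair in $I_s$ intersect, so $\varphi$ takes the same value on them. By Step 1, $\varphi$ is constant on $\Lambda_S(b)$ for each $S\in\mathcal S_s$. This means that $d\varphi(b)\in\Lie S_b$. Thus $0\neq d\varphi(b)\in\Lie T_b$.

\smallskip
\emph{Step 3: descent of $\sigma_T$.} Let $s\in G_0$ and $S\in\mathcal S_s$. The image of $\Gamma_S$ contains a non-empty open subset of $I_s$, so we can apply Lemma~\ref{pairs} at a general point of $W_s$ above it. The conormal space of $\Gamma_S$ consists of the pairs $(\gamma(b),-\gamma(b'))$ with $\gamma\in\bS$. By Lemma~\ref{pairs}(ii), the isomorphism $\gamma\mapsto\gamma'$ is therefore parallel transport from $b$ to $b'$. It maps $T$ to $T$. By Lemma~\ref{pairs}(iii), $\pr_1^*\sigma_T=\pr_2^*\sigma_T$ on an open subset of $W_s$, hence on all of $W_s$.

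For $s=1$ this says that $\sigma_T$ descends to $X'$. For the other $s\in G_0$ it says that the resulting form on $Y$ is $s$-invariant. So it is $G$-invariant, and $\sigma_T$ descends to a regular two-form on $X$. This form is non-zero by Lemma~\ref{forms}(ii), so it is a non-zero multiple of $\sigma$. Its rank is at most $2\dim T_b$, and we conclude that $\dim T_b=n$.

The abelian variety $\Aut^0(L_b)$ thus has an orbit of dimension $n$, which must be all of $L_b$. So $L_b$ is a smooth Lagrangian torus. Theorem~\ref{tori} provides a Lagrangian fibration with fibre $L_b$. It contracts the nearby members, and Remark~\ref{limits} finishes the proof.
\end{proof}

\begin{rem}
In the last paragraph only Matsushita's part of Theorem~\ref{tori} is needed. Indeed, $\dim T_b=n$ forces $z=n$ for all $s\in G_0$, so the two members defined by a general point of $W_s$ coincide. Hence a general point of $X$ lies on a single member. Once the members are known to be tori we may take $\cL_b=L_b$. Then $\mu$ is \'etale and birational, so the family is an almost holomorphic fibration.
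\end{rem}

\section{Lagrangian submanifolds}

\subsection{From vector fields to functions}

\begin{lem}\label{function}
Let $L\subset X$ be a Lagrangian submanifold, and let $\widetilde L$ be a finite \'etale cover of maximal Albanese dimension with a non-zero holomorphic vector field. Then a connected neighbourhood of $L$ carries a non-constant holomorphic function.
\end{lem}

\begin{proof}
Let $U\supset\widetilde L$ be the corresponding finite cover of a tubular neighbourhood of $L$. It suffices to find a non-constant holomorphic function near $\widetilde L$ in $U$, since one of the elementary symmetric functions of its branches is then non-constant. Write $\pi\colon\cL\to D$ and $\mu\colon\cL\to U$ for the family of small deformations $\widetilde L_t$. The map $\mu$ is generically a submersion, so pull-back of germs of functions under $\mu$ is injective.

As in the previous proof, $T=\Aut^0(\widetilde L)$ is a complex torus, of dimension $k\geq1$, that maps with finite kernel to the Albanese variety. Its representation on $H^1(\widetilde L,T_{\widetilde L})$ is holomorphic, hence trivial. If we construct the Kuranishi family using a $T$-invariant metric, all the resulting complex structures are therefore $T$-invariant. So $\dim\Aut^0(\widetilde L_t)\geq k$, with equality by semicontinuity. The groups $T_t=\Aut^0(\widetilde L_t)$ thus form a holomorphic family of tori acting on $\cL$. Choose $0\neq\gamma\in H_1(T,\mathbb Z)$. As in Section~\ref{albanese}, it defines a non-zero closed one-form $d\varphi$ on $D$.

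Let $x\in\widetilde L$. The orbit map $T\to U$ through $x$ is an immersion. The pull-backs to $T$ of $T_{\widetilde L}$ and of $N_{\widetilde L/U}\cong\Omega^1_{\widetilde L}$ are equivariant, hence trivial. So the normal bundle of the immersion is an extension of trivial bundles, and its non-zero sections vanish nowhere. Let $\mathcal Z\to D'$ be the universal deformation of the immersed torus. It follows that the evaluation map $(\mathcal Z,0)\to(U,x)$ is an embedding of germs. The orbits of the $T_t$ define a map $(\cL,x)\to(\mathcal Z,0)$ through which $\mu$ factors. Hence this embedding is an isomorphism.

The fibres of $\mathcal Z\to D'$ are isotropic, since the class of $\sigma$ vanishes on them. Integrating $\sigma$ over $\gamma$ therefore gives a closed holomorphic one-form on $D'$, whose pull-back to $(\cL,x)$ is $d(\varphi\circ\pi)$. Thus $\varphi\circ\pi=f_x\circ\mu$ for a germ $f_x\in\mathcal O_{U,x}$. These germs are unique, so they glue to a non-constant holomorphic function near $\widetilde L$.
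\end{proof}

\subsection{Intrinsic characterisations of fibres}

\begin{theo}\label{smooth}
Let $L\subset X$ be a Lagrangian submanifold with a finite \'etale cover $\widetilde L$ of maximal Albanese dimension. Then the following are equivalent.
\begin{enumerate}
\item $L$ is a fibre of a Lagrangian fibration on $X$.
\item $\widetilde L$ is a complex torus.
\item $K_L$ is nef and not big.
\item $\widetilde L$ carries a non-zero holomorphic vector field.
\item Some connected neighbourhood of $L$ carries a non-constant holomorphic function.
\end{enumerate}
\end{theo}

\begin{proof}
The implications (i)$\Rightarrow$(v) and (ii)$\Rightarrow$(iii) are clear, and (iv)$\Rightarrow$(v) is Lemma~\ref{function}.

Assume (v), and apply Lemma~\ref{complete} to $\nu\colon\widetilde L\to X$. By Theorem~\ref{main}, the image of a general small deformation $\nu_t$ is a smooth fibre of a Lagrangian fibration. The limit $L$ is then a fibre, which gives (i). Moreover, $\widetilde L_t$ is an \'etale cover of a torus. Hence $q(\widetilde L)=n$ and $K_{\widetilde L}$ is numerically trivial. The Albanese map of $\widetilde L$ is therefore \'etale, which gives (ii).

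It remains to prove (iii)$\Rightarrow$(iv). By \cite{Kaw}, the general fibre of the Iitaka fibration of a projective manifold of maximal Albanese dimension is birational to an abelian variety, and it maps onto a translate of a fixed abelian subvariety $T$ of the Albanese variety. For $\widetilde L$ we have $\dim T=n-\kappa(L)>0$. Choosing an isogeny from $T$ to the Albanese variety of the generic fibre, we get a birational action of $T$ on $\widetilde L$ with finite kernel. Since $K_{\widetilde L}$ is nef, birational self-maps are isomorphisms in codimension one \cite[Cor.~3.54]{KM}. So $T$ acts on the N\'eron--Severi lattice. This action is trivial, because $T$ is divisible and $\mathrm{GL}_r(\mathbb Z)$ is residually finite. An isomorphism in codimension one that preserves an ample class is an automorphism. Hence $\Aut(\widetilde L)$ is uncountable, and (iv) follows.
\end{proof}

Recall that $L\cdot L=c_n(\Omega^1_L)=(-1)^n\chi_{\rm top}(L)$ for a Lagrangian submanifold.

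\begin{cor}\label{numerical}
Let $L\subset X$ be a Lagrangian submanifold, some finite \'etale cover of which admits a finite map to a complex torus. Then $L\cdot L\geq0$, with equality if and only if $L$ is a fibre of a Lagrangian fibration.
\end{cor}

\begin{proof}
The cover $\widetilde L$ contains no rational curves, so $K_L$ is nef. If $K_L$ is not big, then Theorem~\ref{smooth} shows that $L$ is a fibre and that $L\cdot L=0$.

If $K_L$ is big, then $L$ is not a fibre, by the same theorem. By \cite{PS}, every holomorphic one-form on a projective manifold of general type has a zero. Stratify $\widetilde L$ by finitely many smooth locally closed subvarieties on which the map to the torus is an immersion. The one-forms from the torus generate the cotangent bundle of each stratum, so a general one has finitely many zeros on $\widetilde L$. Hence $c_n(\Omega^1_{\widetilde L})>0$.
\end{proof}

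In dimension four the hypothesis on the Albanese map can be removed.

\begin{cor}\label{four}
A non-uniruled smooth Lagrangian surface $L$ with $L\cdot L=0$ in a hyperk\"ahler fourfold is a fibre of a Lagrangian fibration.
\end{cor}

\begin{proof}
By the classification of surfaces \cite{Bea96}, a non-uniruled projective surface with $c_2=0$ has a finite \'etale cover that is an abelian surface, or the product of an elliptic curve and a curve of genus at least two. Now apply Corollary~\ref{numerical}.
\end{proof}

\subsection{Necessity of the hypotheses}

\begin{exam}\label{examples}
Let $M$ be a K3 surface and $X=M^{[2]}$. The following standard Lagrangian surfaces have $L\cdot L\neq0$, so they are not fibres.
\begin{enumerate}
\item If $C\subset M$ is a smooth curve of genus two, then $C^{(2)}$ is an abelian surface blown up in a point. It has maximal Albanese dimension and Kodaira dimension zero. So nefness is needed in Theorem~\ref{smooth}(iii).
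\item The orbits of an Enriques involution on $M$ form an Enriques surface in $X$. Its canonical class is nef and not big. So the hypothesis on the Albanese dimension is needed.
\item Let $C_0,C\subset M$ be disjoint smooth curves, with $C_0$ rational and $C$ of genus at least two. Then $C_0\times C\subset X$ carries vector fields. Since $C_0$ is contractible, there are non-constant functions near $C_0\times C$. So the family in Theorem~\ref{main} must be assumed to cover $X$.
\end{enumerate}
The general type alternative also occurs. The surfaces of lines on the smooth hyperplane sections of a cubic fourfold are Lagrangian, have ample canonical bundle, and belong to a covering family \cite{Voi}.
\end{exam}

\begin{rem}\label{open}
We do not know whether Theorem~\ref{main} holds for covering families of singular subvarieties that are not complete. Completeness is used in Lemmas~\ref{pairs} and~\ref{split}. We also do not know whether every non-uniruled Lagrangian submanifold with a non-zero vector field is a fibre, without any assumption on its Albanese dimension. Such a vector field has no zeros, so for $n=2$ this follows from Corollary~\ref{four}.
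\end{rem}

\begin{thebibliography}{COP10}

\bibitem[Ame12]{Ame} E.~Amerik, \emph{A remark on a question of Beauville about Lagrangian fibrations}, Mosc. Math. J. \textbf{12} (2012), 701--704.

\bibitem[AC13]{AC} E.~Amerik and F.~Campana, \emph{On families of Lagrangian tori on hyperk\"ahler manifolds}, arXiv:1303.0613.

\bibitem[Bai22]{Bai} C.~Bai, \emph{On Abel--Jacobi maps of Lagrangian families}, arXiv:2203.06242.

\bibitem[Bea96]{Bea96} A.~Beauville, \emph{Complex algebraic surfaces}, 2nd ed., Cambridge University Press, 1996.

\bibitem[Bea11]{Bea11} A.~Beauville, \emph{Holomorphic symplectic geometry: a problem list}, in: Complex and differential geometry, Springer Proc. Math. \textbf{8} (2011), 49--63.

\bibitem[COP10]{COP} F.~Campana, K.~Oguiso and T.~Peternell, \emph{Non-algebraic hyperk\"ahler manifolds}, J. Differential Geom. \textbf{85} (2010), 397--424.

\bibitem[DM96]{DM} R.~Donagi and E.~Markman, \emph{Spectral covers, algebraically completely integrable Hamiltonian systems, and moduli of bundles}, Lecture Notes in Math. \textbf{1620} (1996), 1--119.

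\bibitem[EM26]{EM} P.~Engel and M.~Mauri, \emph{Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277.

\bibitem[Fuj78]{Fuj} A.~Fujiki, \emph{Closedness of the Douady spaces of compact K\"ahler spaces}, Publ. Res. Inst. Math. Sci. \textbf{14} (1978), 1--52.

\bibitem[GLR13]{GLR} D.~Greb, C.~Lehn and S.~Rollenske, \emph{Lagrangian fibrations on hyperk\"ahler manifolds -- On a question of Beauville}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013), 375--403.

\bibitem[HLL26]{HLL} A.~H\"oring, V.~Lazi\'c and C.~Lehn, \emph{A semiampleness result for hyperk\"ahler fourfolds and smoothings of Lagrangian subvarieties}, arXiv:2610.31497.

\bibitem[HW13]{HW} J.-M.~Hwang and R.~M.~Weiss, \emph{Webs of Lagrangian tori in projective symplectic manifolds}, Invent. Math. \textbf{192} (2013), 83--109.

\bibitem[Kaw81]{Kaw} Y.~Kawamata, \emph{Characterization of abelian varieties}, Compositio Math. \textbf{43} (1981), 253--276.

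\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Mat14]{Mat} D.~Matsushita, \emph{On almost holomorphic Lagrangian fibrations}, Math. Ann. \textbf{358} (2014), 565--572.

\bibitem[Mbo22]{Mbo} R.~Mboro, \emph{Basic remarks on Lagrangian submanifolds of hyperk\"ahler manifolds}, arXiv:2201.06135.

\bibitem[OA26]{OA} OpenAI, \emph{The strong hyperk\"ahler SYZ conjecture}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[PS14]{PS} M.~Popa and C.~Schnell, \emph{Kodaira dimension and zeros of holomorphic one-forms}, Ann. of Math. \textbf{179} (2014), 1109--1120.

\bibitem[Ran92]{Ran} Z.~Ran, \emph{Lifting of cohomology and unobstructedness of certain holomorphic maps}, Bull. Amer. Math. Soc. \textbf{26} (1992), 113--117.

\bibitem[Voi92]{Voi} C.~Voisin, \emph{Sur la stabilit\'e des sous-vari\'et\'es lagrangiennes des vari\'et\'es symplectiques holomorphes}, in: Complex projective geometry, London Math. Soc. Lecture Note Ser. \textbf{179} (1992), 294--303.

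\end{thebibliography}

\end{document}
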